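\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
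\DeclareMathOperator{\Add}{Add}
\newenvironment{claimproof}
  {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\square$ (Claim)}}
  {\end{proof}}

\title[Sequential and distributive forcings via generic graphs]
  {Sequential and distributive forcings\\ via generic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karagila and Schilhan proved that over a model of $\ZF+\DC_{<\kappa}$ a
$\kappa$-distributive forcing may destroy Dependent Choice, and a
$\kappa$-sequential forcing may destroy Countable Choice. We give a shorter
proof of this theorem. Both of our forcings add a graph by small
approximations: in the first the approximations have no infinite clique, and
in the second each has a finite bound on the size of its cliques. A single
symmetry argument serves for both, and both failures of choice are witnessed
by the tree of finite cliques.
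\end{abstract}
\maketitle

\section{Introduction}
Cohen's method of forcing enlarges a model of set theory by a generic filter
on a partial order, and much of its theory consists of reading properties of
the extension off the combinatorics of that order. Two facts are basic when
the ground model satisfies the Zermelo--Fraenkel axioms with the Axiom of
Choice ($\ZFC$). The extension satisfies the Axiom of Choice as well, and a
separative order is countably distributive exactly when it adds no countable
sequences of ground model elements.

The picture is different over models of $\ZF$. Monro \cite{Monro} showed that
weak choice principles can be lost in a generic extension. Karagila and
Schilhan \cite{KS} showed that this can happen even if the forcing is
``sequential'', that is, it adds no short sequences, and even if the ground
model satisfies Dependent Choice ($\DC$) up to any prescribed length. Their
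main theorem \cite[Theorem~5.1]{KS} provides a distributive forcing which
destroys $\DC$ and a sequential forcing which destroys Countable Choice
($\AC_\omega$). The second forcing is not distributive, so the two notions are
different in $\ZF$. For later work on distributivity without choice see
\cite{IS,RyanSmith}.

The proof in \cite{KS}, which is the only one we know of, uses two unrelated
forcings, one made of well-founded trees and one made of finite partitions. It
has three symmetry arguments: for the distributivity of the first forcing, for
the sequentiality of the second, and for showing that the generic partition is
amorphous. The last two deal with names for names, and with one forcing
relation nested inside another.

In this paper we prove the theorem with one symmetry argument, which concerns
only the membership of a condition in a dense set and needs no iterated names.
We force with graphs whose cliques are restricted. When graphs are glued along
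a common part no new cliques appear, and together with the symmetry argument
this gives sequentiality and distributivity in a few lines each. No symmetry
is needed to see that choice fails. Every finite clique of the generic graph
can be enlarged, but as no sequences are added, any countably many finite
cliques lie in a single condition. This refutes $\DC$ for one forcing and
$\AC_\omega$ for the other.\footnote{The amorphous set is a by-product of the
proof in \cite{KS} and is not part of the statement of the theorem. We do not
construct one.}

We keep the model used in \cite{KS}, and we also take from there the idea of
moving conditions apart over a support in order to amalgamate them. What is
new is the choice of forcings, the reduction of all the symmetry to
Claim~\ref{claim:room}, and the common argument for the two failures of
choice.

\subsection{In this paper}
Section~\ref{sec:prelim} fixes the terminology and describes the model over
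which we force. Section~\ref{sec:graphs} contains the one fact about graphs
that we need. The theorem is proved in Section~\ref{sec:main}, and
Section~\ref{sec:questions} raises a question. Only textbook facts about
forcing and symmetric extensions are used without proof.

\section{Preliminaries}\label{sec:prelim}
Stronger conditions are smaller. For a set $N$ of names, $N^\bullet$ is the
name $\{\tup{1,\dot x}\mid\dot x\in N\}$, and we use the same symbol for the
canonical names of pairs and sequences.

Let $\kappa$ be an infinite well-ordered cardinal. A forcing is
\textit{$\kappa$-distributive} if every sequence of dense open sets of length
less than $\kappa$ has a dense intersection. It is
\textit{$\kappa$-sequential} if it adds no sequence of ground model elements
of length less than $\kappa$. The prefix $\sigma$ stands for $\aleph_1$.

For an infinite cardinal $\lambda$, a tree is \textit{$\lambda$-closed} if all
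its chains of order type less than $\lambda$ have upper bounds. The principle
$\DC_\lambda$ asserts that a $\lambda$-closed tree with no maximal nodes has a
chain of type $\lambda$. We abbreviate $\DC_\omega$ to $\DC$, and
$\DC_{<\kappa}$ says that $\DC_\lambda$ holds for all $\lambda<\kappa$.
Finally, $\AC_\omega$ says that every $\omega$-sequence of non-empty sets has
a choice function.

\subsection{Symmetric extensions}
We need just one symmetric extension, the \textit{$\kappa$-Cohen model}. Let
$V\models\ZFC$ and let $\kappa$ be regular and uncountable. Call a set
\textit{small} if it is in bijection with an ordinal below $\kappa$.

Let $\PP=\Add(\kappa,\kappa)$ consist of the small partial functions
$p\colon\kappa\times\kappa\to2$, ordered by reverse inclusion, and let
$\supp p$ be the projection of $\dom p$ to the first coordinate. A permutation
$\pi\in V$ of $\kappa$ acts on conditions by
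$\pi p(\pi\alpha,\beta)=p(\alpha,\beta)$, and on names by
$\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$. The Symmetry
Lemma \cite[Lemma~14.37]{Jech:ST} states that
\[p\forces\varphi(\dot x_1,\dots,\dot x_n)\iff
  \pi p\forces\varphi(\pi\dot x_1,\dots,\pi\dot x_n).\]
Write $\fix(E)$ for the group of permutations fixing $E$ pointwise. A
\textit{support} of $\dot x$ is a small $E\subseteq\kappa$ such that
$\pi\dot x=\dot x$ for all $\pi\in\fix(E)$, and $\HS$ is the class of names
which hereditarily have supports. Let $G\subseteq\PP$ be $V$-generic. Then
$M=\{\dot x^G\mid\dot x\in\HS\}$ is a transitive model of $\ZF$ and
$V\subseteq M\subseteq V[G]$ \cite[Lemma~15.51]{Jech:ST}. This $M$ is the
$\kappa$-Cohen model. Since $\PP$ is $\kappa$-closed, it adds no sequences of
elements of $V$ of length less than $\kappa$. In particular, cardinals up to
$\kappa$ are preserved and $\kappa$ remains regular.

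Let $\dot a_\alpha=\{\tup{p,\check\beta}\mid p(\alpha,\beta)=1\}$ and
$a_\alpha=\dot a_\alpha^G$. As $\pi\dot a_\alpha=\dot a_{\pi\alpha}$, the set
$A=\{a_\alpha\mid\alpha<\kappa\}$ belongs to $M$. By genericity the $a_\alpha$
are distinct, so $A$ is not small. For $E\subseteq\kappa$ and
$R\subseteq\kappa\times\kappa$ in $V$ we put
\[A_E=\{a_\alpha\mid\alpha\in E\},\qquad
  \dot h_R=\{\tup{\dot a_\alpha,\dot a_\beta}^\bullet\mid
  \tup{\alpha,\beta}\in R\}^\bullet.\]
Then $\pi\dot h_R=\dot h_{\pi R}$, where $\pi$ acts on both coordinates of
$R$. No small subsets of $V$ were added, so each small subset of $A$ is $A_E$
for a small $E\in V$, and each small relation on $A$ is $\dot h_R^G$ for a
small $R\in V$.

The following is folklore, see \cite{Karagila:DC}.

\begin{proposition}\label{prop:closed}
If $\gamma<\kappa$ and $\tup{x_\xi\mid\xi<\gamma}\in V[G]$ is a sequence of
elements of $M$, then it belongs to $M$. Consequently, $M\models\DC_{<\kappa}$.
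\end{proposition}
\begin{proof}
In $V[G]$ choose a name $\dot x_\xi\in\HS$ for each $x_\xi$. The sequence of
names lies in $V$, where we choose a support for each of them. The union of
these supports is small, so $\tup{\dot x_\xi\mid\xi<\gamma}^\bullet\in\HS$.

Now let $\lambda<\kappa$, and let $T$ be, in $M$, a $\lambda$-closed tree with
no maximal nodes. In $V[G]$ build a strictly increasing $\lambda$-sequence in
$T$ by recursion. Each initial segment is in $M$, and so it can be continued.
The whole sequence is in $M$ as well.
\end{proof}

\section{Graphs and their cliques}\label{sec:graphs}
\begin{definition}
A \textit{graph} is a symmetric relation $g$ which is reflexive on its set of
vertices, $\dom g$.\footnote{The loops only serve to record the vertices, so
that a union of graphs is a graph.} A \textit{clique} of $g$ is a set $C$ such
that $C^2\subseteq g$. A graph $h$ \textit{extends} $g$, written $h\leq g$, if
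$g$ is an induced subgraph of $h$, that is, $h\cap(\dom g)^2=g$.
\end{definition}

For example, $g\cup\id_B$ extends $g$ by adding the points of
$B\setminus\dom g$ as isolated vertices. The next observation is the free
amalgamation behind Henson's homogeneous $K_n$-free graphs \cite{Henson}.

\begin{proposition}\label{prop:glue}
Let $\{h_i\mid i\in I\}$ be a non-empty family of graphs extending $g$, with
$\dom h_i\cap\dom h_j=\dom g$ whenever $i\neq j$. Then
$h=\bigcup_{i\in I}h_i$ extends every $h_i$, and every clique of $h$ is a
clique of some $h_i$.
\end{proposition}
\begin{proof}
If $j\neq i$, then
$h_j\cap(\dom h_i)^2=h_j\cap(\dom g)^2=g\subseteq h_i$. So $h\leq h_i$, and it
is enough to show that each clique $C$ of $h$ is contained in some $\dom h_i$.
This is clear if $C\subseteq\dom g$. Otherwise, pick $a\in C\setminus\dom g$.
It is a vertex of just one $h_i$, so all of its neighbours are in $\dom h_i$.
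\end{proof}

\section{Main results}\label{sec:main}
\begin{theorem}[Karagila--Schilhan]\label{thm:main}
Suppose that $V\models\ZFC$ and that $\kappa$ is an infinite cardinal. Then
$V$ has a symmetric extension, with the same cardinals up to $\kappa$, which
satisfies $\ZF+\DC+\DC_{<\kappa}$ and in which
\begin{enumerate}
\item some $\kappa$-distributive forcing forces $\lnot\DC$, and
\item some $\kappa$-sequential forcing forces $\lnot\AC_\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
The statement for $\kappa^+$ implies the one for $\kappa$, so we may assume
that $\kappa$ is regular and uncountable. In the $\kappa$-Cohen model $M$
define the following sets of graphs, both ordered by extension:
\begin{align*}
\QQ_0&=\{g\subseteq A^2\mid g\text{ is a small graph with no infinite clique}\},\\
\QQ_1&=\{g\subseteq A^2\mid g\text{ is a small graph with no clique of size
  $n$, for some $n<\omega$}\}.
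\end{align*}
By Proposition~\ref{prop:closed}, these definitions give the same sets in
$V[G]$. Let $\QQ$ be either of the two forcings. Note that adding a small set
of isolated vertices to a condition results in a condition.

\begin{claim}\label{claim:room}
Let $f\in\QQ$, and let $\tup{D_\xi\mid\xi<\gamma}\in M$ be a sequence of
subsets of $\QQ$ which are dense below $f$. There is a condition $g\leq f$
such that for every $\xi<\gamma$ and every small $B\subseteq A$, some
$h\in D_\xi$ satisfies $h\leq g$ and $B\cap\dom h\subseteq\dom g$.
\end{claim}
\begin{claimproof}
Let $\dot D\in\HS$ be a name for the sequence, and let $E$ be a support of
$\dot D$ large enough that $\dom f\subseteq A_E$. We show that
$g=f\cup\id_{A_E}$ works. Fix $\xi$ and $B=A_F$, with $F\in V$ small. Some
member of $D_\xi$ extends $g$. Write it as $\dot h_R^G$, with $R\in V$ small,
and let $p\in G$ force that $\dot h_R\in\dot D(\check\xi)$.

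Given $q\leq p$, the set $X=E\cup F\cup\dom R\cup\supp q$ is small, so some
$\pi\in\fix(E)$ maps $X\setminus E$ into $\kappa\setminus X$. The conditions
$q$ and $\pi q$ agree on $E\times\kappa$, and their domains are otherwise
disjoint. Thus $q\cup\pi q$ is a condition extending both $q$ and $\pi p$. As
$q\leq p$ was arbitrary, by genericity there is $\pi\in\fix(E)$ such that
\[\pi p\in G\quad\text{and}\quad F\cap\dom\pi R\subseteq E.\]
Let $h=\dot h_{\pi R}^G$. By the Symmetry Lemma
$\pi p\forces\dot h_{\pi R}\in\dot D(\check\xi)$, so $h\in D_\xi$. Since $R$
and $\pi R$ agree on $E^2$, we have $h\leq g$. Finally,
$B\cap\dom h\subseteq A_E=\dom g$.
\end{claimproof}

We have no further use for permutations or for $\PP$-names. From now on
$\forces$ is the forcing relation of $\QQ$ in $M$.

\begin{claim}\label{claim:dist}
In $M$, the forcing $\QQ_0$ is $\kappa$-distributive.
\end{claim}
\begin{claimproof}
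Given $f\in\QQ_0$ and a sequence $\tup{D_\xi\mid\xi<\gamma}\in M$ of dense
open sets, with $0<\gamma<\kappa$, take $g\leq f$ as in
Claim~\ref{claim:room}. In $V[G]$ recursively choose $h_\xi\leq g$ in $D_\xi$
by applying that claim to the small set $B=\bigcup_{\eta<\xi}\dom h_\eta$. The
graph $h=\bigcup_{\xi<\gamma}h_\xi$ is small, and so it is in $M$. By
Proposition~\ref{prop:glue} it has no infinite clique and extends every
$h_\xi$. Therefore $h\leq f$ and $h\in\bigcap_{\xi<\gamma}D_\xi$.
\end{claimproof}

\begin{claim}\label{claim:seq}
Neither $\QQ_0$ nor $\QQ_1$ adds a sequence of elements of $M$, of any ordinal
length. In particular, both are $\kappa$-sequential.
\end{claim}
\begin{claimproof}
Work in $M$, and suppose that $f\forces\dot s\colon\check\gamma\to\check Y$.
It is enough to find $g\leq f$ which decides every value of $\dot s$. Let
$D_\xi$ be the set of conditions which force $\dot s(\check\xi)=\check y$ for
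some $y\in Y$, and take $g\leq f$ as in Claim~\ref{claim:room}.

Suppose that $h_0,h_1\in D_\xi$ extend $g$, and let $h\in D_\xi$ be given by
that claim for $B=\dom h_0\cup\dom h_1$. By Proposition~\ref{prop:glue},
$h\cup h_i$ is a condition extending $h$ and $h_i$, for each $i<2$. So $h_0$
and $h_1$ both give $\dot s(\check\xi)$ the value that $h$ does. Thus all the
extensions of $g$ in $D_\xi$ force the same value, and as they are dense below
$g$, it is forced by $g$.
\end{claimproof}

It remains to see that choice fails. Let $H\subseteq\QQ$ be $M$-generic. Since
$H$ is a filter, the graph $\Gamma=\bigcup H$ extends every member of $H$. In
$M[H]$, let $T$ be the tree of finite injective sequences whose range is a
clique of $\Gamma$, ordered by end-extension.

The tree $T$ has no maximal nodes. Indeed, a finite clique $C$ of $\Gamma$ is
a clique of some $f\in H$. For any $g\leq f$ we can pick
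$a\in A\setminus\dom g$ and extend $g$ to $g\cup(C\cup\{a\})^2$. This is a
condition, as its new cliques are subsets of $C\cup\{a\}$. By genericity, $C$
can be enlarged to a clique of $\Gamma$ with one more vertex.

Now let $\tup{t_n\mid n<\omega}\in M[H]$ be any sequence of nodes of $T$. By
Claim~\ref{claim:seq} it belongs to $M$, so $B=\bigcup_{n<\omega}\rng t_n$ is
small in $M$. The conditions $g$ with $B\subseteq\dom g$ are dense, so one of
them is in $H$. As $\Gamma\leq g$, \emph{all the sets $\rng t_n$ are cliques
of this one condition $g$.}

If $\QQ=\QQ_0$, then $g$ has no infinite clique, so the $t_n$ are not strictly
increasing. Hence $T$ has no chain of type $\omega$, and $\DC$ fails in
$M[H]$. If $\QQ=\QQ_1$, then the cliques of $g$ have bounded finite size, so
the $t_n$ have bounded length. Hence the levels of $T$, which are all
non-empty, admit no choice function, and $\AC_\omega$ fails in $M[H]$.
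\end{proof}

Besides \cite{KS}, the proof has some older relatives. Claim~\ref{claim:room}
is akin to the continuity lemma of Halpern and L\'evy for the Cohen model
\cite{HL}. The condition $g$ in Claim~\ref{claim:seq} plays the role that
balanced conditions play in the work of Larson and Zapletal \cite{LZ}. Keeping
infinite branches out of every small piece of a tree goes back to Jensen's
model of $\AC_\omega+\lnot\DC$, see \cite[Theorem~8.12]{Jech:AC}.

We also recover the separation of the two notions that was deduced in
\cite{KS}.

\begin{corollary}
For every uncountable cardinal $\kappa$, the theory $\ZF+\DC_{<\kappa}$ is
consistent with the existence of a $\kappa$-sequential forcing which is not
$\sigma$-distributive.
\end{corollary}
\begin{proof}
For each $n<\omega$ the conditions in $\QQ_1$ which have a clique of size $n$
form a dense open set. No condition lies in all of these sets.
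\end{proof}

\section{Open problems}\label{sec:questions}
The failure of the Axiom of Choice in $M$ enters the proof only through
Claim~\ref{claim:room}. Some failure is needed, since every generic extension
of a model of $\ZFC$ satisfies $\ZFC$. We do not know whether an arbitrary
failure is enough.

\begin{question}
Does $\ZF+\DC+\lnot\AC$ prove that some $\sigma$-distributive forcing destroys
$\DC$? Does it prove that some $\sigma$-sequential forcing destroys
$\AC_\omega$?
\end{question}

\begin{thebibliography}{10}

\bibitem{HL}
J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not
imply the axiom of choice}, Axiomatic Set Theory, Proc. Sympos. Pure Math.,
vol.~XIII, Part~I, Amer. Math. Soc., 1971, pp.~83--134.

\bibitem{Henson}
C.~W. Henson, \emph{A family of countable homogeneous graphs}, Pacific J.
Math. \textbf{38} (1971), 69--83.

\bibitem{IS}
D.~Ikegami and P.~Schlicht, \emph{Forcing over choiceless models and generic
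absoluteness}, arXiv:2212.14240.

\bibitem{Jech:AC}
T.~Jech, \emph{The Axiom of Choice}, Studies in Logic and the Foundations of
Mathematics, vol.~75, North-Holland, 1973.

\bibitem{Jech:ST}
T.~Jech, \emph{Set Theory}, third millennium ed., Springer Monographs in
Mathematics, Springer, 2003.

\bibitem{Karagila:DC}
A.~Karagila, \emph{Preserving Dependent Choice}, Bull. Pol. Acad. Sci. Math.
\textbf{67} (2019), 19--29.

\bibitem{KS}
A.~Karagila and J.~Schilhan, \emph{Sequential and distributive forcings
without choice}, Canad. Math. Bull. \textbf{66} (2023), no.~3, 868--880.

\bibitem{LZ}
P.~B. Larson and J.~Zapletal, \emph{Geometric Set Theory}, Mathematical
Surveys and Monographs, vol.~248, Amer. Math. Soc., 2020.

\bibitem{Monro}
G.~P. Monro, \emph{On generic extensions without the axiom of choice},
J. Symbolic Logic \textbf{48} (1983), 39--52.

\bibitem{RyanSmith}
C.~Ryan-Smith, \emph{Eccentricity, extendable choice and descending
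distributive forcing}, arXiv:2506.11607.

\end{thebibliography}
\end{document}
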